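\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of dispersion on step 2 groups]{A short proof of the dispersive estimate for the Schr\"odinger equation on step 2 stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Fermanian-Kammerer and Gallagher obtained the sharp decay rate $|t|^{-(k+p-1)/2}$ for the Schr\"odinger equation on step 2 stratified groups with center of dimension $p$ and radical index $k$, under a maximal rank condition. We deduce their estimate from the Euclidean decay estimate for waves, by Young's inequality in the central variable. The argument allows the radical and the eigenspaces of the canonical skew-symmetric form to move with the frequency. We impose the hypotheses at every nonzero central frequency, and we show by an example that the estimate can fail if they are imposed only at generic frequencies.
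\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dispersion for sublaplacians}
A dispersive estimate bounds a propagator from $L^1$ to $L^\infty$ by a negative power of time. It is the usual starting point for Strichartz inequalities \cite{strichartz,keeltao}. On $\R^n$ the power is $|t|^{-n/2}$ for the Schr\"odinger equation, and $|t|^{-(n-1)/2}$ for waves with frequencies in a ring.

For sublaplacians the rate depends on the structure of the group. Bahouri, G\'erard and Xu \cite{bgx} found that the Schr\"odinger flow on the Heisenberg group does not disperse. Del Hierro \cite{hierro} obtained the rate $|t|^{-(p-1)/2}$ on H-type groups with center of dimension $p$. Bahouri, Fermanian-Kammerer and Gallagher \cite{bfg} then treated groups of step 2 under a rank condition, and their theorem is the subject of this note. Later work includes local estimates on the Heisenberg group \cite{bg}, more general dispersive equations on H-type groups \cite{songtan}, and Strichartz estimates derived from restriction theory \cite{bf}. We know of no proof in the generality of \cite{bfg} other than the original one.

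\subsection{Groups of step 2}
Let $\mathfrak g=\mathfrak v\oplus\mathfrak z$ be a stratified Lie algebra of step 2, with $[\mathfrak v,\mathfrak v]=\mathfrak z$ and with a scalar product making the two layers orthogonal. We identify $\mathfrak z$ and its dual with $\R^p$. The group $G$ is $\mathfrak v\times\R^p$, with Lebesgue measure and the law
\[
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).
\]
The sublaplacian $\Delta_G$ is the sum of the squares of the left-invariant vector fields given by an orthonormal basis of $\mathfrak v$.

For $\lambda\in\R^p$ define a skew-symmetric map $J_\lambda$ of $\mathfrak v$ by $\langle J_\lambda x,x'\rangle=\lambda\cdot[x,x']$. Let $2d$ be the largest rank of these maps. The \emph{radical index} is $k:=\dim\mathfrak v-2d$. When $J_\lambda$ has rank $2d$, its range has an orthonormal basis $(P_j,Q_j)_{1\le j\le d}$, which we call \emph{adapted}, such that
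\begin{equation}\label{normalform}
J_\lambda P_j=\eta_j(\lambda)Q_j,\qquad J_\lambda Q_j=-\eta_j(\lambda)P_j,\qquad \eta_j(\lambda)>0 .
\end{equation}
We write $x_\lambda$ for the orthogonal projection of $x\in\mathfrak v$ on this range, and we set
\[
w_\lambda(x):=\Big(\big(\sqrt{\eta_j}\,\langle x,P_j\rangle\big)_j,\ \big(\sqrt{\eta_j}\,\langle x,Q_j\rangle\big)_j\Big)\in\R^{2d},
\qquad \Pf(\lambda):=\prod_{j=1}^d\eta_j(\lambda).
\]
Let $\Lambda$ be the Zariski-open set on which $J_\lambda$ has the largest number of distinct eigenvalues. Near each point of $\Lambda$ the rank is $2d$, and the $\eta_j$ and the adapted basis can be chosen smooth in $\lambda$.

\subsection{Fourier analysis}
The facts in this paragraph are standard, see \cite{cg,mr}. For $(s,q)\in\R^{2d}$ let $\rho(s,q)$ be the unitary operator on $L^2(\R^d)$ given by
\[
\rho(s,q)\varphi(\xi):=e^{-iq\cdot(\xi+s/2)}\varphi(\xi+s).
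\]
Fix any measurable choice of adapted bases. For $\lambda\in\Lambda$ and $\nu\in\ker J_\lambda$, we define an irreducible representation of $G$ and the Fourier transform of $f\in L^1(G)$ by
\[
u^{\lambda,\nu}(x,z):=e^{-i\lambda\cdot z-i\langle\nu,x\rangle}\rho\big(w_\lambda(x)\big),\qquad
\F f(\lambda,\nu):=\int_G f(g)\,u^{\lambda,\nu}(g)\,dg .
\]
Then $\F(f_1*f_2)=\F f_1\,\F f_2$. For a suitable $\kappa>0$, the map $\F$ extends to a unitary map from $L^2(G)$ onto the space of fields of Hilbert--Schmidt operators that are square integrable for $d\mu:=\kappa\Pf(\lambda)\,d\nu\,d\lambda$. If $f\in L^2(G)$ and the trace norm of $\F f$ is $\mu$-integrable, then almost everywhere
\begin{equation}\label{inversion}
f(g)=\int\tr\big(u^{\lambda,\nu}(g)^*\,\F f(\lambda,\nu)\big)\,d\mu .
\end{equation}

The representation $u^{\lambda,\nu}$ sends $-(P_j^2+Q_j^2)$ to $\eta_j(\lambda)(\xi_j^2-\partial_j^2)$. Let $H(\lambda)$ be the sum of these $d$ oscillators. The normalized Hermite functions $h_\alpha$, $\alpha\in\N^d$, satisfy
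\[
H(\lambda)h_\alpha=\zeta(\alpha,\lambda)h_\alpha,\qquad \zeta(\alpha,\lambda):=\sum_{j=1}^d(2\alpha_j+1)\eta_j(\lambda).
\]
The solution $f(t)=e^{-it\Delta_G}f_0$ of $(i\partial_t-\Delta_G)f=0$ with datum $f_0$ is given by
\begin{equation}\label{flow}
\F f(t)(\lambda,\nu)=\F f_0(\lambda,\nu)\,e^{it(H(\lambda)+|\nu|^2)} .
\end{equation}
The data considered in \cite{bfg} are the following.

\begin{definition}
Let $\mathcal C\subset(0,\infty)$ be a compact interval. A function $f_0\in L^1(G)$ is strictly spectrally localized in $\mathcal C$ if $\F f_0(\lambda,\nu)h_\alpha=0$ unless $(2\alpha_j+1)\eta_j(\lambda)\in\mathcal C$ for every $j$.
\end{definition}

\subsection{Examples}\label{examples}
We have $\Lambda=\R^p\setminus\{0\}$ whenever $p=1$, and also on H-type groups, where $\eta_j(\lambda)=|\lambda|$. The same holds on the free group of step 2 with three generators. There $J_\lambda x=\lambda\times x$ on $\R^3$, $\eta_1(\lambda)=|\lambda|$, and the radical $\ker J_\lambda=\R\lambda$ turns with $\lambda$.

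For an example in which eigenvalues may cross, let $\mathfrak v$ be the space of pairs of quaternions and view $\lambda\in\R^3$ as an imaginary quaternion. Put $J_\lambda(x_1,x_2)=(\lambda x_1,(M\lambda)x_2)$ with $M\in GL_3(\R)$. The $\eta_j$ are then $|\lambda|$ and $|M\lambda|$, each taken twice.

\subsection{Main results}
All these groups satisfy the following hypothesis.

\begin{assumption}\label{hyp}
The normal form \eqref{normalform} holds on $\R^p\setminus\{0\}$, with functions $\eta_j$ that are smooth and homogeneous of degree one, and with an adapted basis that can be chosen smooth near each point. Moreover
\begin{equation}\label{rank}
\rank D^2_\lambda\zeta(\alpha,\lambda)=p-1\qquad\text{for all }\alpha\in\N^d
\end{equation}
at every $\lambda\neq0$.
\end{assumption}

\begin{theorem}\label{main}
Let $G$ satisfy Assumption~\ref{hyp} and let $\mathcal C\subset(0,\infty)$ be a compact interval. There is a constant $C$ such that, for every $f_0\in L^1(G)$ strictly spectrally localized in $\mathcal C$ and every $t\ne0$,
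\begin{equation}\label{disp}
\|e^{-it\Delta_G}f_0\|_{L^\infty(G)}\le\frac{C}{|t|^{\frac k2}\big(1+|t|^{\frac{p-1}2}\big)}\,\|f_0\|_{L^1(G)} .
\end{equation}
The rate is sharp: there are a strictly spectrally localized Schwartz function $f_0$ and $c>0$ such that the left-hand side is at least $c|t|^{-(k+p-1)/2}$ for all large $|t|$.
\end{theorem}

This is \cite[Theorem~1]{bfg}, with one point made explicit. In \cite{bfg} the normal form is introduced on $\Lambda$, and \eqref{rank} is assumed without saying for which $\lambda$. If $\Lambda=\R^p\setminus\{0\}$ there is no ambiguity: the first sentence of Assumption~\ref{hyp} is automatic, and the two theorems coincide. If $\Lambda$ is smaller, it is not enough to impose the hypotheses on $\Lambda$.

\begin{proposition}\label{counter}
There is a step $2$ stratified group with $p=3$ and $k=0$ for which \eqref{rank} holds at every $\lambda\in\Lambda$, and on which some strictly spectrally localized Schwartz function satisfies $\|e^{-it\Delta_G}f_0\|_{L^\infty}\ge c|t|^{-1/2}$ for all large $|t|$. In particular \eqref{disp} fails.
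\end{proposition}

\begin{remark}
Assumption~\ref{hyp} records what the original proof uses. That proof needs $\eta_j(\lambda)\ge c|\lambda|$ \cite[Section~2.3]{bfg}. It uses smoothness and the rank condition uniformly on a whole ring of $\R^p$ \cite[Section~3]{bfg}. It also holds the coordinates of a point in the adapted basis fixed while integrating in $\lambda$ \cite[Proposition~2.1]{bfg}, whereas we let the basis vary smoothly. For groups whose normal form does not extend smoothly from $\Lambda$ to $\R^p\setminus\{0\}$, we prove only the local statement of Remark~\ref{local}.
\end{remark}

\subsection{Strategy of the proof}
We start as in \cite{bgx,hierro,bfg}: we integrate in $\nu$, expand the kernel in Hermite functions and rescale $\lambda$. This gives a series of oscillatory integrals over a fixed ring, in which the terms of level $m=2|\alpha|+d$ have total weight $O(m^{-p-1})$. In \cite{bfg} each integral is then split according to the size of the gradient of the phase. The pieces are estimated by two families of integrations by parts, with an induction to follow the powers of $m$, and by a nonlinear change of variables.

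We replace these steps by Young's inequality, which separates the phase from the amplitude. The phase, with a fixed cutoff, gives a Euclidean wave of size $|t|^{-(p-1)/2}$. The amplitude enters only through the $L^1$ norm of its Fourier transform, which is $O(m^{p/2})$ by Cauchy--Schwarz and Plancherel. This norm is invariant under linear changes of variables. Since $\lambda\mapsto J_\lambda x$ is linear, the bound is uniform in $x$ even when the radical moves, although the derivatives of the amplitude are then unbounded in $x$.

The tools are classical. The wave estimate is Littman's \cite{littman}; we prove the uniform version we need by the usual squaring argument \cite[Chapter~8]{ss}, after a convexity argument of the kind used for Hadamard's theorem on ovaloids. The Fourier $L^1$ bound is the inequality of Bernstein and Carlson--Beurling, and the Hermite calculus is that of \cite[Chapter~1]{folland}. Euclidean estimates in the central variable are also applied level by level in restriction theory \cite{muller,bf}. For lower bounds we use ground state data, as in \cite{bgx,hierro,bfg}.

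\subsection{Organization of the paper}
Section~\ref{sec:kernel} computes the kernel and Section~\ref{sec:proof} proves \eqref{disp}. Section~\ref{sec:opt} derives both the sharpness and Proposition~\ref{counter} from one lower bound. Constants, including those implied by $\lesssim$ and $\simeq$, may depend on $G$, on $\mathcal C$, on the fixed cutoffs and on orders of differentiation and decay. They never depend on $t$, $x$, $z$ or $\alpha$.

\section{Representation of the solutions}\label{sec:kernel}

Assumption~\ref{hyp} is in force in Sections~\ref{sec:kernel} and~\ref{sec:proof}, so that $\eta_j(\lambda)\simeq|\lambda|$. We always write $m:=2|\alpha|+d$. Each value of $m$ is taken by $O(m^{d-1})$ multi-indices.

\subsection{The spectral cutoff}
We need a cutoff that does not depend on the adapted basis. Let $E_j:=\{l:\eta_l(\lambda)=\eta_j(\lambda)\}$, and let $H_j(\lambda)$ be the average of the oscillators $\eta_l(\lambda)(\xi_l^2-\partial_l^2)$ over $l\in E_j$. Then $H=\sum_jH_j$. Choose $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta\le1$ and $\theta=1$ on $\mathcal C$, and set
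\[
\Theta(\lambda):=\prod_{j=1}^d\theta\big(H_j(\lambda)\big).
\]
An average of points of $\mathcal C$ lies in $\mathcal C$. Hence $\F f_0=\F f_0\,\Theta$ if $f_0$ is strictly spectrally localized in $\mathcal C$. Also $\Theta(\lambda)h_\alpha\neq0$ forces $|\lambda|\lesssim1/m$, so that
\begin{equation}\label{trace}
\int\tr\Theta(\lambda)\,\Pf(\lambda)\,d\lambda\lesssim\sum_{\alpha}m^{-d-p}\lesssim\sum_{m\ge1}m^{-p-1}<\infty .
\end{equation}

\subsection{Reduction to a kernel bound}
Define
\begin{equation}\label{kernel}
K_t(x,z):=\int e^{-i\lambda\cdot z}\,e^{i|x_\lambda|^2/4t}\,
\tr\Big(\rho\big(w_\lambda(x)\big)\Theta(\lambda)e^{itH(\lambda)}\Big)\Pf(\lambda)\,d\lambda .
\end{equation}

\begin{proposition}\label{reduction}
If $f_0\in L^1(G)$ is strictly spectrally localized in $\mathcal C$ and $t\neq0$, then
\[
\|e^{-it\Delta_G}f_0\|_{L^\infty}\lesssim|t|^{-k/2}\,\|K_t\|_{L^\infty}\,\|f_0\|_{L^1}.
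\]
\end{proposition}

\begin{proof}
Suppose first that $f_0\in L^1\cap L^2$. Multiplying \eqref{flow} by $e^{-\varepsilon|\nu|^2}$ defines functions $f^\varepsilon$ that tend to $f(t)$ in $L^2$ as $\varepsilon\downarrow0$. By \eqref{trace}, \eqref{inversion} and Fubini's theorem,
\[
f^\varepsilon(g)=\int_G f_0\big(g\cdot(x,z)\big)\int\tr\big(u^{\lambda,\nu}(x,z)\,\Theta\,e^{itH}\big)\,e^{-(\varepsilon-it)|\nu|^2}\,d\mu\,dx\,dz .
\]
The integral in $\nu$ is
\[
\int_{\ker J_\lambda}e^{-i\langle\nu,x\rangle-(\varepsilon-it)|\nu|^2}d\nu
=\Big(\frac{\pi}{\varepsilon-it}\Big)^{k/2}\exp\Big(-\frac{|x|^2-|x_\lambda|^2}{4(\varepsilon-it)}\Big),
\]
which has modulus at most $(\pi/|t|)^{k/2}$. Dominated convergence gives
\[
f(t,g)=\kappa\Big(\frac{i\pi}{t}\Big)^{k/2}\int_G f_0\big(g\cdot(x,z)\big)\,e^{-i|x|^2/4t}K_t(x,z)\,dx\,dz ,
\]
and the bound follows. A general $f_0$ is the limit in $L^1$ of $\varphi_n*f_0\in L^1\cap L^2$, where $(\varphi_n)$ is a smooth approximate identity. These functions have the same localization as $f_0$, and $K_t$ is bounded by \eqref{trace}, so the formula extends to $f_0$ by continuity.
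\end{proof}

\subsection{Hermite expansion and rescaling}\label{rescale}
The trace in \eqref{kernel} does not depend on the adapted basis. Indeed, by the Stone--von Neumann theorem, a change of basis conjugates $u^{\lambda,\nu}$ by a unitary operator. It conjugates $H$ and $\Theta$ by the same operator, because $-|E_j|H_j$ represents the sum of the squares of an orthonormal basis of an eigenspace of $J_\lambda^2$.

Take a finite smooth partition of unity on $\R^p\setminus\{0\}$, homogeneous of degree zero. We choose it so that each piece $\chi$ is supported in an open convex cone $\Gamma$ that lies in a half-space $\{\lambda\cdot\mathbf e>0\}$ and carries a smooth adapted basis, homogeneous of degree zero. It suffices to bound the contribution $K_t^\chi$ of one piece to \eqref{kernel}, and we compute it in that basis.

Outside a null set, the sets $E_j$ do not depend on $\lambda\in\Gamma$. This is clear if $\Gamma\subset\Lambda$. In general the $\eta_j$ are continuous roots of the polynomial $s\mapsto\det(s^2+J_\lambda^2)$, hence semialgebraic, and a smooth semialgebraic function is analytic \cite[Section~8.1]{bcr}. So two of them agree either on all of $\Gamma$ or only on a null set. Therefore, almost everywhere on $\Gamma$,
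\[
H_j(\lambda)h_\alpha=m\,\sigma_j\,\eta_j(\lambda)\,h_\alpha,\qquad
\sigma_j:=\frac1{m|E_j|}\sum_{l\in E_j}(2\alpha_l+1),\qquad\sum_j\sigma_j=1 ,
\]
with weights $\sigma_j$ that depend only on $\alpha$. We compute the trace in the basis $(h_\alpha)$ and put $\lambda=\gamma/m$. With $g_\alpha(w):=(\rho(w)h_\alpha\,|\,h_\alpha)$, this gives
\begin{equation}\label{series}
K_t^\chi(x,z)=\sum_{\alpha\in\N^d}m^{-d-p}I_\alpha,\qquad
I_\alpha:=\int_{\R^p}e^{it\phi_\alpha(\gamma)-i\gamma\cdot z/m}A_\alpha(\gamma)\,d\gamma ,
\end{equation}
where
\begin{gather*}
\phi_\alpha:=\sum_j\sigma_j\eta_j,\qquad \psi_\alpha:=\chi\,\Pf\,\prod_j\theta(\sigma_j\eta_j),\\
A_\alpha(\gamma):=\psi_\alpha(\gamma)\,e^{i|x_\gamma|^2/4t}\,g_\alpha\big(m^{-1/2}w_\gamma(x)\big).
\end{gather*}

If $\psi_\alpha(\gamma)\ne0$, then $\sigma_j|\gamma|\simeq1$ for every $j$. Summing over $j$ gives $|\gamma|\simeq1$, and hence
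\begin{equation}\label{weights}
\sigma_j\simeq1\qquad(1\le j\le d).
\end{equation}
We discard the $\alpha$ for which $\psi_\alpha\equiv0$, so \eqref{weights} holds from now on. The $\psi_\alpha$ are supported in a fixed compact set $\K\subset\Gamma$, and each of their derivatives is bounded uniformly in $\alpha$. Since $|g_\alpha|\le1$, we have $|I_\alpha|\lesssim1$.

\section{Proof of the dispersive estimate}\label{sec:proof}

\subsection{Separating the phase from the amplitude}
Fix a real function $\psi\in C_c^\infty(\Gamma)$ equal to $1$ on $\K$. We write $\widehat A$ for the Euclidean Fourier transform of $A$. The next two lemmas are proved in Paragraphs~\ref{proofphase} and~\ref{proofamp}.

\begin{lemma}\label{phase}
For all $t\ne0$ and $Z\in\R^p$,
\[
\Big|\int_{\R^p}e^{it\phi_\alpha(\gamma)+iZ\cdot\gamma}\,\psi(\gamma)\,d\gamma\Big|\lesssim|t|^{-\frac{p-1}2},
\]
uniformly in $Z$ and $\alpha$.
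\end{lemma}

\begin{lemma}\label{amplitude}
If $m\le|t|$, then $\|\widehat{A_\alpha}\|_{L^1(\R^p)}\lesssim m^{p/2}$, uniformly in $x\in\mathfrak v$.
\end{lemma}

Insert the identity $A_\alpha(\gamma)=(2\pi)^{-p}\psi(\gamma)\int e^{iZ\cdot\gamma}\widehat{A_\alpha}(Z)\,dZ$ in \eqref{series}. The two lemmas give $|I_\alpha|\lesssim m^{p/2}|t|^{-(p-1)/2}$ when $m\le|t|$. For the other terms we use $|I_\alpha|\lesssim1$. Thus, for $|t|\ge1$,
\[
|K_t^\chi(x,z)|\lesssim|t|^{-\frac{p-1}2}\sum_{m\le|t|}m^{-1-\frac p2}+\sum_{m>|t|}m^{-1-p}\lesssim|t|^{-\frac{p-1}2}.
\]
For $0<|t|\le1$ we have $\|K_t\|_{L^\infty}\lesssim1$ by \eqref{trace}. Proposition~\ref{reduction} now gives \eqref{disp}.

\subsection{Proof of Lemma~\ref{phase}}\label{proofphase}
There is nothing to prove if $p=1$, so let $p\ge2$.

We first show that $D^2\eta_j\ge0$. Fix any $\beta\in\N^d$. The Hessian of $\zeta(\beta,\cdot)$ has constant rank on the connected set $\R^p\setminus\{0\}$, hence constant signature. Let $\lambda_0$ minimize $\zeta(\beta,\cdot)$ on the unit sphere. Then $\zeta(\beta,\lambda)\ge\zeta(\beta,\lambda_0)|\lambda|$, with equality at $\lambda_0$, and the right-hand side is convex. So the Hessian is nonnegative at $\lambda_0$, and therefore everywhere. Dividing by $2\beta_j+1$ and letting $\beta_j\to\infty$ gives $D^2\eta_j\ge0$.

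By \eqref{weights} it follows that $D^2\phi_\alpha\ge c\,D^2\zeta(0,\cdot)$. By homogeneity and \eqref{rank}, the kernel of $D^2\zeta(0,\gamma)$ is $\R\gamma$, which meets $\mathbf e^\perp$ only at $0$ when $\gamma\in\Gamma$. The convex hull $\K'$ of the support of $\psi$ is a compact subset of $\Gamma$, so
\begin{equation}\label{convex}
D^2\phi_\alpha(\gamma)(v,v)\gtrsim|v|^2\qquad(\gamma\in\K',\ v\in\mathbf e^\perp).
\end{equation}

Let $\Sigma$ be a hyperplane parallel to $\mathbf e^\perp$, and let $W$ be the integral of $e^{it\phi_\alpha+iZ\cdot\gamma}\psi$ over $\Sigma$. With $\Phi_v(\gamma):=\big(\phi_\alpha(\gamma+v)-\phi_\alpha(\gamma)\big)/|v|$, we have
\[
|W|^2\le\int_{\mathbf e^\perp}\Big|\int_\Sigma e^{it|v|\Phi_v(\gamma)}\,\psi(\gamma+v)\psi(\gamma)\,d\gamma\Big|\,dv .
\]
On the support of the inner integrand, the segment $[\gamma,\gamma+v]$ lies in $\K'$. Hence each derivative of $\Phi_v$ is uniformly bounded there, and by \eqref{convex} the derivative of $\Phi_v$ in the direction $v/|v|$ is bounded below. After $p$ integrations by parts in that direction we obtain
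\[
|W|^2\lesssim\int_{\R^{p-1}}(1+|t||v|)^{-p}\,dv\lesssim|t|^{-(p-1)} .
\]
Integrating over the bounded family of hyperplanes $\Sigma$ that meet $\K'$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{amplitude}}\label{proofamp}
We first bound $g_\alpha$. The definition of $\rho=\rho(s,q)$ gives
\begin{align*}
s_j\rho&=\rho\,\xi_j-\xi_j\rho, & iq_j\rho&=\rho\,\partial_j-\partial_j\rho,\\
2i\,\partial_{q_j}\rho&=\rho\,\xi_j+\xi_j\rho, & 2\,\partial_{s_j}\rho&=\rho\,\partial_j+\partial_j\rho .
\end{align*}
So $w^{\beta'}\partial^\beta g_\alpha(w)$ is a fixed linear combination of terms $(\rho(w)Xh_\alpha\,|\,Yh_\alpha)$, where $X$ and $Y$ are products of the operators $\xi_j$ and $\partial_j$, with $|\beta|+|\beta'|$ factors in all. Each factor sends $h_\alpha$ to a combination of two neighboring Hermite functions, with coefficients of modulus at most $\sqrt{\alpha_j+1}$. Since $\rho(w)$ is unitary, $|w^{\beta'}\partial^\beta g_\alpha(w)|\lesssim m^{(|\beta|+|\beta'|)/2}$. For $\widetilde g_\alpha(w):=g_\alpha(\sqrt m\,w)$ this reads
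\begin{equation}\label{hermite}
|\partial^\beta\widetilde g_\alpha(w)|\lesssim m^{|\beta|}(1+|w|)^{-N}\qquad\text{for all }\beta\text{ and }N .
\end{equation}

Next, $A_\alpha(\gamma)$ depends on $x$ only through $y:=J_\gamma x/m$. Indeed \eqref{normalform} gives $\langle x,P_j\rangle=m\eta_j^{-1}\langle y,Q_j\rangle$ and $\langle x,Q_j\rangle=-m\eta_j^{-1}\langle y,P_j\rangle$, with $\eta_j,P_j,Q_j$ evaluated at $\gamma$. Thus $w_\gamma(x)=mS(\gamma,y)$ and $|x_\gamma|^2=m^2R(\gamma,y)$, where
\begin{align*}
S(\gamma,y)&:=\Big(\big(\eta_j^{-1/2}\langle y,Q_j\rangle\big)_j,\ \big(-\eta_j^{-1/2}\langle y,P_j\rangle\big)_j\Big),\\
R(\gamma,y)&:=\sum_j\eta_j^{-2}\big(\langle y,P_j\rangle^2+\langle y,Q_j\rangle^2\big).
\end{align*}
Consequently $A_\alpha(\gamma)=B(\gamma,J_\gamma x/m)$, where $B$ is the smooth function on $\R^p\times\mathfrak v$, supported in $\K\times\mathfrak v$, defined by
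\[
B(\gamma,y):=\psi_\alpha(\gamma)\,e^{i\frac{m^2}{4t}R(\gamma,y)}\,\widetilde g_\alpha\big(S(\gamma,y)\big).
\]
As $m^2/|t|\le m$, the chain rule and \eqref{hermite} give, for derivatives in $(\gamma,y)$,
\[
|\partial^\beta B(\gamma,y)|\lesssim m^{|\beta|}(1+|y|)^{2|\beta|}\big(1+|S(\gamma,y)|\big)^{-N}.
\]

The graph $V:=\{(\gamma,J_\gamma x/m):\gamma\in\R^p\}$ is a \emph{linear} subspace of dimension $p$. We give it the Euclidean structure induced by $\R^p\times\mathfrak v$, and we let $b$ be the restriction of $B$ to $V$. If $(\gamma,y)\in V$ and $\gamma\in\K$, then $y$ lies in the range of $J_\gamma$, so $|S(\gamma,y)|\simeq|y|$. Hence, in orthonormal coordinates $\omega$ on $V$,
\[
|\partial^\beta b(\omega)|\lesssim m^{|\beta|}(1+|\omega|)^{-p},\qquad\text{and so}\qquad\|\partial^\beta b\|_{L^2}\lesssim m^{|\beta|},
\]
with constants independent of $V$. By Cauchy--Schwarz and Plancherel,
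\[
\|\widehat b\|_{L^1}\lesssim\Big(\int_{\R^p}\Big(1+\frac{|Z|}m\Big)^{-2p}dZ\Big)^{1/2}\sum_{|\beta|\le p}m^{-|\beta|}\|\partial^\beta b\|_{L^2}\lesssim m^{p/2}.
\]
Finally, $A_\alpha$ is the composition of $b$ with a linear isomorphism from $\R^p$ onto $V$. Therefore $\|\widehat{A_\alpha}\|_{L^1}=\|\widehat b\|_{L^1}$, and the lemma is proved.\qed

\begin{remark}\label{local}
Let $G$ be any step 2 stratified group for which \eqref{rank} holds on $\Lambda$. Then \eqref{disp} still holds for strictly spectrally localized data whose Fourier transform vanishes when $\lambda$ is outside a given compact subset of $\Lambda$, with a constant depending on that set. Indeed, we may then multiply $\Theta$ by a cutoff in $C_c^\infty(\Lambda)$ and use only cones $\Gamma\subset\Lambda$, and finitely many $\alpha$ contribute. Lemma~\ref{amplitude} does not use \eqref{rank}. For a single smooth phase whose Hessian has rank $p-1$ on the support of $\psi$, the bound of Lemma~\ref{phase} is the theorem of \cite{littman}.
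\end{remark}

\section{Optimality and the role of the hypothesis}\label{sec:opt}

\subsection{A lower bound}
In this paragraph $G$ is an arbitrary step 2 stratified group. Put $|J_\lambda|:=(-J_\lambda^2)^{1/2}$ and $\zeta_0(\lambda):=\zeta(0,\lambda)=\frac12\tr|J_\lambda|$. On the open set where $J_\lambda$ has rank $2d$, its nonzero eigenvalues are locally bounded away from zero. Hence $|J_\lambda|$, $\zeta_0$, $\Pf$ and $x_\lambda$ are smooth there.

\begin{proposition}\label{lower}
Suppose that $J_{\lambda^*}$ has rank $2d$, and let $E\subset\R^p$ be a linear subspace of codimension $r$ containing $\lambda^*$. Assume that $\nabla\zeta_0$ is constant on $E$ near $\lambda^*$ and that $D^2\zeta_0(\lambda^*)$ has rank $r$. Then there are a strictly spectrally localized Schwartz function $f_0$ and $c>0$ such that $\|e^{-it\Delta_G}f_0\|_{L^\infty}\ge c|t|^{-(k+r)/2}$ for all large $|t|$.
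\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be smooth and supported in a small neighborhood of $\lambda^*$, with $\varphi(\lambda^*)>0$. Define $f_0\in L^2(G)$ by $\F f_0=\varphi(\lambda)e^{-|\nu|^2}\Pi_0$, where $\Pi_0$ is the orthogonal projection on $h_0$. Since $(\rho(w)h_0\,|\,h_0)=e^{-|w|^2/4}$, formula \eqref{inversion} gives
\[
f_0(x,z)=\kappa\pi^{k/2}\int e^{i\lambda\cdot z}\,e^{-\frac14\left(\langle|J_\lambda|x,x\rangle+|x-x_\lambda|^2\right)}\varphi(\lambda)\Pf(\lambda)\,d\lambda .
\]
The quadratic form in the exponent is positive definite and smooth in $\lambda$, so $f_0$ is a Schwartz function. It is strictly spectrally localized, because only $\alpha=0$ occurs and $\eta_j\simeq1$ on the support of $\varphi$.

Let $Z^*:=\nabla\zeta_0(\lambda^*)$ and $\Phi(\lambda):=\zeta_0(\lambda)-\lambda\cdot Z^*$. By \eqref{flow} and \eqref{inversion}, the solution is continuous and
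\[
|f(t,0,-tZ^*)|=\kappa\pi^{k/2}(1+t^2)^{-k/4}\,\Big|\int e^{it\Phi}\,\varphi\Pf\,d\lambda\Big| .
\]
On $E$ near $\lambda^*$ we have $\nabla\Phi=0$, and hence $\Phi=0$ by Euler's identity. The kernel of $D^2\Phi(\lambda^*)$ contains $E$, so it equals $E$ by the rank hypothesis. Thus the Hessian $\Phi''$ of $\Phi$ in the directions of $E^\perp$ is nondegenerate near $\lambda^*$, with constant signature. We apply the stationary phase formula with parameters \cite[Theorem~7.7.6]{hormander} in these $r$ directions, and then integrate over $E$:
\[
\Big|\int e^{it\Phi}\,\varphi\Pf\,d\lambda\Big|
=\Big(\frac{2\pi}{|t|}\Big)^{r/2}\int_E\frac{\varphi\,\Pf}{|\det\Phi''|^{1/2}}+O\big(|t|^{-r/2-1}\big).
\]
For $r=0$ this is immediate. The integral over $E$ is positive, which proves the proposition.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Take any $\lambda^*\ne0$ and $E=\R\lambda^*$. The gradient of $\zeta_0$ is homogeneous of degree zero, and its Hessian has rank $p-1$ by \eqref{rank}. Proposition~\ref{lower} applies with $r=p-1$ and gives the sharpness of \eqref{disp}.\qed

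\subsection{Proof of Proposition~\ref{counter}}
Let $\mathbf H$ denote the quaternions, with units $\mathbf i,\mathbf j,\mathbf k$. On $\mathfrak v:=\mathbf H\oplus\mathbf H\oplus\mathbb C$ put, for $\lambda\in\R^3$,
\[
J_\lambda(x_1,x_2,x_3):=\big((\lambda_1\mathbf i+\lambda_3\mathbf j)x_1,\ (\lambda_2\mathbf i+\lambda_3\mathbf j)x_2,\ i\lambda_1x_3\big).
\]
These maps are skew-symmetric and generically invertible, and $\lambda\mapsto J_\lambda$ is linear and injective. They therefore define a step 2 stratified group with $p=3$, $d=5$ and $k=0$. The $\eta_j$ are
\[
r_1:=\sqrt{\lambda_1^2+\lambda_3^2}\ \text{ (twice)},\qquad r_2:=\sqrt{\lambda_2^2+\lambda_3^2}\ \text{ (twice)},\qquad|\lambda_1| .
\]
On $\Lambda$ these three numbers are distinct and nonzero, so $\lambda_1\neq0$ and $\lambda_3\ne0$. For each $\alpha$ we have $\zeta(\alpha,\lambda)=c_1r_1+c_2r_2+c_3|\lambda_1|$ with $c_1,c_2,c_3>0$. Hence, on $\Lambda$,
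\[
D^2_\lambda\zeta(\alpha,\lambda)(v,v)=\frac{c_1}{r_1^3}(\lambda_3v_1-\lambda_1v_3)^2+\frac{c_2}{r_2^3}(\lambda_3v_2-\lambda_2v_3)^2 .
\]
The two linear forms are independent because $\lambda_3\ne0$. So \eqref{rank} holds at every point of $\Lambda$.

Now take $\lambda^*=(1,2,0)$ and $E=\{\lambda_3=0\}$. The map $J_{\lambda^*}$ is invertible, and $\zeta_0=2r_1+2r_2+\lambda_1$ near $\lambda^*$. Its gradient equals $(3,2,0)$ on $E$ near $\lambda^*$, and $D^2\zeta_0(\lambda^*)(v,v)=3v_3^2$ has rank one. Proposition~\ref{lower} with $r=1$ gives the lower bound $c|t|^{-1/2}$, whereas \eqref{disp} would give the upper bound $C|t|^{-1}$.\qed

\end{document}
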